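\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\tr}{\mathsf T}
\newcommand{\one}{\mathbf 1}

\title{The Fourier dimension of random self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Fourier dimension of planar self-affine sets whose
translations are independently perturbed at every step of the construction.
For arbitrary invertible linear parts with $\sum_i|\det A_i|<1$, it is almost
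surely the zero of a pressure function. This pressure is obtained from
Falconer's by replacing the uniform measure on directions with the least
favourable one. For free and exponentially separated linear parts, the formula
amounts to replacing the singular value function $\varphi^s$ by
$\min\{\varphi^s,\alpha_2^{s/2}\}$. The resulting number bounds the Fourier
dimension of every planar self-affine set, random or not. Such random sets are
Salem when the anisotropy is mild, and can be far from Salem otherwise.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $I=\{1,\dots,N\}$ with $N\geq2$, and let $A_1,\dots,A_N$ be invertible
real $d\times d$ matrices of norm less than one. For a word $w=w_1\cdots w_n$,
put $A_w=A_{w_1}\cdots A_{w_n}$. Given a bounded family $z=(z_w)$ of vectors
in $\R^d$, indexed by the nonempty words, define
$$
 \Pi_z(\omega)=\sum_{n\geq1}A_{\omega|n-1}\,z_{\omega|n}
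 \quad(\omega\in I^{\mathbb N}),
 \qquad K_z=\Pi_z(I^{\mathbb N}),
$$
where $\omega|n$ is the prefix of length $n$. If $z_w=v_{w_n}$ depends only on
the last letter, then $K_z$ is the self-affine set generated by the maps
$x\mapsto A_ix+v_i$.

In the plane, let $\alpha_1(A)\geq\alpha_2(A)$ be the singular values of $A$.
The singular value function and the affinity dimension are
$$
 \varphi^s=\min\{\alpha_1^s,\ \alpha_1\alpha_2^{s-1}\},
 \qquad
 s_A=\sup\Big\{s\in[0,2]:\sum_w\varphi^s(A_w)=\infty\Big\},
$$
the sum being over all finite words. Falconer \cite{Falconer88} proved that
$s_A$ always bounds the Hausdorff dimension, with equality for almost all
$(v_i)$ under a restriction on the norms. Jordan, Pollicott and Simon
\cite{JPS} removed that restriction for the random translations
\begin{equation}\label{eq:model}
 z_w=v_{w_n}+Y_w,
\end{equation}
where the $Y_w$ are independent and have a common bounded, compactly supported
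density. The perturbations may be arbitrarily small. Throughout, $K$ denotes
the random set given by \eqref{eq:model}. In the plane, their theorem says that
$\dim_HK=s_A$ almost surely.

The Fourier dimension of a probability measure $\mu$ on $\R^d$ is
$$
 \dim_F\mu=\sup\Big\{s\in[0,d]:
 \sup_{\xi}|\xi|^{s/2}|\widehat\mu(\xi)|<\infty\Big\},
 \qquad \widehat\mu(\xi)=\int e^{-i\xi\cdot x}\,\mu(dx).
$$
The Fourier dimension of a compact set is the supremum of $\dim_F\mu$ over the
probability measures it supports. It is at most the Hausdorff dimension, and
the set is called \emph{Salem} when the two agree \cite{Mattila}. Bluhm
\cite{Bluhm} showed in 1999 that a slight random perturbation of a
self-similar construction can produce a Salem set. This leaves two questions
for self-affine sets. Does a random perturbation make them Salem? If not, what
is the counterpart of Falconer's formula for Fourier dimension? We answer both
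for the planar model \eqref{eq:model} whenever $s_A<2$, that is, whenever
$\sum_i|\det A_i|<1$.

\subsection{Main results}
For $s\geq0$, set
\begin{equation}\label{eq:Z}
 Z_n(s)=\min_\sigma\sum_{w\in I^n}
 \Big(\int|A_w^\tr\zeta|^{-s}\,\sigma(d\zeta)\Big)^{-1},
 \qquad
 P(s)=\lim_{n\to\infty}\frac1n\log Z_n(s),
\end{equation}
where $\sigma$ ranges over the probability measures on the unit sphere. We
show in Lemma~\ref{lem:pressure} that the limit exists and has a unique zero,
which we denote by $s_F$. If $d=2$, $s\in(0,2)\setminus\{1\}$ and $\sigma$ is
uniform, the summand in \eqref{eq:Z} is comparable to $\varphi^s(A_w)$. Thus
$s_F$ differs from $s_A$ only through the minimum over $\sigma$.

\begin{thm}[Planar formula]\label{thm:plane}
Let $d=2$ and assume that $\sum_i|\det A_i|<1$. Then, almost surely,
$$
 \dim_FK=s_F.
$$
\end{thm}

No irreducibility, domination or separation is assumed. The value depends
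neither on the vectors $v_i$ nor on the law of the perturbations. Part of the
argument works in every dimension.

\begin{thm}[Arbitrary dimension]\label{thm:anyd}
Let $d\geq1$. Almost surely $\dim_FK\geq\min\{d,s_F\}$. For every bounded
family $z$, we have $\min\{1,\dim_FK_z\}\leq s_F$. In particular, if $s_F<1$,
then $\dim_FK=s_F$ almost surely.
\end{thm}

We evaluate $s_F$ in two opposite situations. In the first, all cylinders are
aligned with the coordinate axes.

\begin{cor}[Carpets]\label{cor:carpets}
Under the assumptions of Theorem~\ref{thm:plane}, suppose that the $A_i$ are
diagonal. Then, almost surely,
$$
 \dim_FK=\sup\Big\{s\geq0:\sum_w\alpha_2(A_w)^s=\infty\Big\}.
$$
\end{cor}

For example, twelve maps with linear part $\operatorname{diag}(1/3,1/9)$ give
$$
 \dim_FK=\frac{\log12}{\log9}\approx1.131,
 \qquad
 \dim_HK=1+\frac{\log4}{\log9}\approx1.631.
$$
The Fourier dimension exceeds one here, so the loss cannot be explained by a
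projection of small Hausdorff dimension.

In the second situation, the directions of the cylinders are spread out. Let
$d=2$ and write $\overline A=|\det A|^{-1/2}A$. We call $(A_i)$ \emph{free and
separated} if the images of the $A_i$ freely generate a free subgroup of
$\mathrm{PGL}_2(\R)$, and there is $c>0$ such that
$$
 \|\overline A_u-\overline A_w\|\geq c^n
 \qquad\text{for all $n$ and all distinct }u,w\in I^n.
$$
For matrices with algebraic entries, the second condition follows from the
first \cite{HS}. Both hold for Lebesgue almost every tuple with positive
entries and positive determinants. Indeed, freeness fails only on countably
many proper algebraic subsets, and separation is a theorem of Solomyak and
Takahashi \cite{ST}. Put
$$
 \psi^s=\min\{\varphi^s,\ \alpha_2^{s/2}\},
 \qquad
 s_*=\sup\Big\{s\in[0,2]:\sum_w\psi^s(A_w)=\infty\Big\}.
$$

\begin{thm}[Free linear parts]\label{thm:free}
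Let $d=2$. For arbitrary $(A_i)$ and every bounded family $z$, we have
$\dim_FK_z\leq s_*$. If $(A_i)$ is free and separated, then, almost surely,
$$
 \dim_FK=s_*.
$$
\end{thm}

This theorem needs no condition on the determinants, and its upper bound
includes ordinary self-affine sets. It shows that the first question above has
each of its two possible answers on a set of matrices of positive measure.

\begin{cor}[The Salem property]\label{cor:salem}
Let $d=2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(A_i)$ is free and separated and $\alpha_1(A_i)^2\leq\alpha_2(A_i)$
for every $i$, then $K$ is almost surely a Salem set.
\item If all entries of the $A_i$ lie in $[1/4,1/3]$ and
$|\det A_i|\leq\varepsilon<1/2$, then, almost surely,
$$
 \dim_HK\geq1,
 \qquad
 \dim_FK\leq\frac{2\log N}{\log(1/(2\varepsilon))}.
$$
\end{enumerate}
\end{cor}

\subsection{Comparison with earlier work}
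The closest results are those of Bluhm \cite{Bluhm} and of Jordan, Pollicott
and Simon \cite{JPS}. For similarities the minimum in \eqref{eq:Z} plays no
role, and Theorem~\ref{thm:anyd} gives the Salem property, in agreement with
\cite{Bluhm}. For deterministic self-affine measures, Li and Sahlsten
\cite{LS} proved polynomial Fourier decay under irreducibility and
non-compactness assumptions. Solomyak \cite{Solomyak} proved it for almost all
homogeneous diagonal systems. These results do not identify the optimal
exponent. To our knowledge, no formula for the Fourier dimension of $K$ was
known beyond the conformal case.

Exact Fourier dimensions have recently been found for Mandelbrot cascades
\cite{CLS,CHQW}, for cascades on curves \cite{RS}, and for Gaussian
multiplicative chaos \cite{LQT,OV}. Those theorems concern a specified random
measure. An upper bound for a set has to cover every measure on it, including
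measures chosen after the realization is known. This is the main difficulty in
Theorem~\ref{thm:plane}.

Several of our tools have precedents. Conditioning at one scale, slightly
coarser than the wavelength, is the decomposition used by Orsoni and Verreault
\cite[Section~3]{OV}. They also bound masses by test functions whose Fourier
transforms vanish at the origin \cite[Section~4.2]{OV}. Concentration on a net
of frequencies is standard for random fractals, see \cite{SS}. Higher moments
in the model \eqref{eq:model} were expanded along the tree by Falconer
\cite{Falconer10}. The bound on the mass of a strip, which is behind the term
$\alpha_2^{s/2}$, is classical; see \cite{Fraser} for a recent study of
obstructions coming from flatness. Finally, the passage to a subsystem with an
invariant cone, followed by an application of the theorem of Hochman and
Solomyak \cite{HS}, was used for Hausdorff dimension by Morris and Shmerkin
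\cite{MS}.

\subsection{Proof overview}
By the minimax theorem, $s<s_F$ means that some weights $(p_w)$ on the words
of one length make $\sum p_w^2|A_w^\tr\zeta|^{-s}$ less than one in all
directions $\zeta$ at once. For the lower bound, we project the associated
Bernoulli measure. At frequency $\xi$, we stop each branch when its width in
the direction of $\xi$ is slightly larger than $1/|\xi|$. Given the
translations up to that point, the stopped cylinders make independent
contributions with negligible means.

For the upper bound, we start with any measure on $K$ having Fourier decay and
recover such weights from it. When $s<1$, the energies of its projections
suffice. When $s\geq1$, the contribution of a thin cylinder might be cancelled
by mass placed next to it. We show that the perturbations leave no room for
this: in every disc slightly wider than the cylinders, they occupy a small
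proportion of the area. A slight smoothing therefore removes at least half of
the mass seen by a typical cylinder, whatever the measure. Fourier decay limits
the effect of such a smoothing. This bounds the sum of the squared masses over
cylinders of any one shape, and we then sum over shapes.

For free linear parts, the theorem of Hochman and Solomyak shows that the
directions of the cylinders are as dispersed as their number allows. This
identifies $s_F$.

\subsection{Further questions}
We do not determine $\dim_FK$ in general when $d\geq3$ and $s_F\geq1$, or for
planar matrices with $\sum_i|\det A_i|\geq1$ that are not free and separated.
For self-affine sets with fixed translations we obtain only upper bounds. It
would be interesting to know whether $s_*$ is attained for almost all $(v_i)$
when the linear parts are free and separated.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects standard estimates and the properties of the
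pressure. Theorem~\ref{thm:anyd} is proved in Section~\ref{sec:anyd}, and
Theorem~\ref{thm:plane} with Corollary~\ref{cor:carpets} in
Section~\ref{sec:plane}. Section~\ref{sec:free} proves Theorem~\ref{thm:free}
and Corollary~\ref{cor:salem}, and does not depend on Section~\ref{sec:plane}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $X\lesssim Y$ if $X\leq CY$, and $X\asymp Y$ if also $Y\lesssim X$.
Constants may depend on the matrices, on a bound for the translations, on the
law of the $Y_w$, and on any exponent or measure that has been fixed. They
never depend on words, their lengths, frequencies or directions. The letter
$\zeta$ always denotes a unit vector. Put
$$
 a=\min_i\|A_i^{-1}\|^{-1},\qquad b=\max_i\|A_i\|,
$$
so that $0<a\leq b<1$ and $a^n\leq|A_w^\tr\zeta|\leq b^n$ for $w\in I^n$.

When $d=2$, the \emph{type} of a word $w$ is the pair $(r_1,r_2)$ of integer
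powers of $2$ such that $r_j\leq\alpha_j(A_w)<2r_j$. The words of length $n$
have $O(n^2)$ types.

\subsection{Cylinders and Fourier decay}
For $w\in I^n$, let $[w]$ be the set of sequences beginning with $w$, and put
$x_w=\sum_{j=1}^nA_{w|j-1}z_{w|j}$. There is a constant $R$, deterministic in
the model \eqref{eq:model}, such that
\begin{equation}\label{eq:cyl}
 |x_w|\leq R,\qquad \Pi_z([w])\subset x_w+A_wB(0,R).
\end{equation}
The map $\Pi_z$ is a continuous surjection from a compact metric space onto
$K_z$. Hence every probability measure $\mu$ on $K_z$ is the image of a
probability measure $m$ on $I^{\mathbb N}$. We call $m$ a \emph{lift} of $\mu$
and write $m_w=m([w])$.

Let $I_s(\mu)=\iint|x-y|^{-s}\mu(dx)\mu(dy)$, and let $0<s<\dim_F\mu$. The
Fourier representation of energy \cite[Theorem~3.10]{Mattila} gives
$I_s(\mu)<\infty$. If $s<1$, the same representation on the line gives
\begin{equation}\label{eq:proj}
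 \iint|\zeta\cdot(x-y)|^{-s}\,\mu(dx)\mu(dy)
 =c_s\int_\R|\widehat\mu(t\zeta)|^2|t|^{s-1}\,dt\lesssim1.
\end{equation}
If $s<2$, majorizing an interval by a Fej\'er kernel gives, for $y\in\R$ and
$r>0$,
\begin{equation}\label{eq:strip}
 \mu\{x:|\zeta\cdot x-y|\leq r\}
 \lesssim r\int_{-1/r}^{1/r}|\widehat\mu(t\zeta)|\,dt\lesssim r^{s/2}.
\end{equation}

\subsection{The pressure}
For a nonnegative vector $p=(p_w)_{w\in I^n}$, define
$$
 \cE_s(p)=\max_{|\zeta|=1}\sum_{w\in I^n}p_w^2\,|A_w^\tr\zeta|^{-s}.
$$

\begin{lem}[Dual form of the pressure]\label{lem:pressure}
The minimum of $\cE_s$ over probability vectors on $I^n$ is $1/Z_n(s)$. The
limit $P(s)$ exists and has a unique zero $s_F>0$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $s<s_F$ if and only if $\cE_s(p)<1$ for some $n\geq1$ and some
probability vector $p$ on $I^n$.
\item Suppose that, for infinitely many $n$, there is a nonnegative vector on
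$I^n$ of total mass at least $1/2$ for which $\cE_s$ is bounded by a fixed
polynomial in $n$. Then $s\leq s_F$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $(p,\sigma)\mapsto\sum_wp_w^2\int|A_w^\tr\zeta|^{-s}d\sigma$ is
continuous, convex in $p$ and affine in $\sigma$. Both variables range over
compact convex sets. For positive numbers $c_w$, Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
 \min_p\sum_wp_w^2c_w=\Big(\sum_wc_w^{-1}\Big)^{-1}.
\end{equation}
The minimax theorem now proves the first assertion.

Since $A_{uv}^\tr=A_v^\tr A_u^\tr$, homogeneity gives
$\cE_s(p\otimes q)\leq\cE_s(p)\cE_s(q)$. Thus $Z_n(s)$ is supermultiplicative,
and $P(s)=\sup_n\frac1n\log Z_n(s)$. We have $Z_n(0)=N^n$ and
$$
 a^{n\varepsilon}Z_n(s)\leq Z_n(s+\varepsilon)\leq b^{n\varepsilon}Z_n(s).
$$
Hence $P$ decreases continuously and strictly from $\log N$ to $-\infty$. The
formula for $P$ as a supremum gives (i). In (ii), normalizing the vector
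multiplies $\cE_s$ by at most $4$, so $P(s)\geq0$.
\end{proof}

\section{Arbitrary dimension}\label{sec:anyd}

\subsection{Decay for Bernoulli measures}

\begin{prop}\label{prop:lower}
Let $s>0$, and let $p$ be a probability vector on $I^\ell$ with $\cE_s(p)<1$.
Let $m$ be the law of a concatenation of independent blocks with distribution
$p$, and let $\mu$ be its image under $\Pi_z$, with $z$ as in
\eqref{eq:model}. Then, almost surely, $\dim_F\mu\geq\min\{d,s\}$.
\end{prop}

\begin{proof}
Fix $0<\varepsilon<1$ and a frequency with $|\xi|>1$, and put
$L=|\xi|^\varepsilon$. Along each sequence, stop at the first prefix $u$ whose
length is a multiple of $\ell$ and which satisfies $|A_u^\tr\xi|\leq L$. The
stopped words form a finite set $U$ whose cylinders partition $I^{\mathbb N}$,
and
$$
 a^\ell L<|A_u^\tr\xi|\leq L,\qquad u\in U.
$$
Submultiplicativity of $\cE_s$ gives
\begin{equation}\label{eq:variance}
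 \sum_{u\in U}m_u^2
 \leq L^s\sum_{k\geq1}\sum_{u\in I^{k\ell}}m_u^2|A_u^\tr\xi|^{-s}
 \leq L^s|\xi|^{-s}\sum_{k\geq1}\cE_s(p)^k
 \lesssim L^s|\xi|^{-s}.
\end{equation}
Write
$$
 \widehat\mu(\xi)=\sum_{u\in U}e^{-i\xi\cdot x_u}X_u,
 \qquad
 X_u=\int_{[u]}\exp\Big(-i\sum_{j\geq|u|}
 A_{\omega|j}^\tr\xi\cdot z_{\omega|j+1}\Big)\,m(d\omega).
$$
The point $x_u$ depends on the $Y_v$ with $v$ a prefix of $u$. The variable
$X_u$ depends on the $Y_v$ with $v$ a strict extension of $u$. Therefore the
$X_u$ are independent of each other and of $(x_u)_{u\in U}$. Also
$|X_u|\leq m_u$.

\smallskip
\noindent\emph{The means.}
Let $\eta$ be the law of the $Y_w$. By independence along each branch,
$$
 |\E X_u|\leq\int_{[u]}\prod_{j\geq|u|}
 |\widehat\eta(A_{\omega|j}^\tr\xi)|\,m(d\omega).
$$
Fix $M>0$. By the Riemann--Lebesgue lemma, $|\widehat\eta|\leq a^M$ outside
some ball. Since $|A_{\omega|j}^\tr\xi|\geq a^{\ell+j-|u|}L$, at least
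$\log L/\log(1/a)-O_M(1)$ of the arguments lie outside this ball. Hence
$|\E X_u|\lesssim_M L^{-M}m_u$. Taking $M=s/(2\varepsilon)$ gives
$$
 \sum_{u\in U}|\E X_u|\lesssim|\xi|^{-s/2}.
$$

\smallskip
\noindent\emph{The fluctuations.}
Condition on $(x_u)$ and apply Hoeffding's inequality to the real and imaginary
parts. This gives
$$
 \PP\Big(\Big|\sum_{u\in U}e^{-i\xi\cdot x_u}(X_u-\E X_u)\Big|
 >L\Big(\sum_{u\in U}m_u^2\Big)^{1/2}\Big)\leq4e^{-L^2/4}.
$$
By \eqref{eq:variance}, the bound
\begin{equation}\label{eq:decay}
 |\widehat\mu(\xi)|\lesssim|\xi|^{-s/2+\varepsilon(1+s/2)}
\end{equation}
fails with probability at most $4\exp(-|\xi|^{2\varepsilon}/4)$.

The annulus $2^j<|\xi|\leq2^{j+1}$ has a $2^{-js}$-net with $2^{O(j)}$ points.
By Borel--Cantelli, almost surely \eqref{eq:decay} holds on these nets for all
large $j$. Since $\mu$ has bounded support, $\widehat\mu$ is Lipschitz, and
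\eqref{eq:decay} extends to all large $\xi$. Let $\varepsilon\to0$ along a
sequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:anyd}}
The lower bound follows from Lemma~\ref{lem:pressure}(i) and
Proposition~\ref{prop:lower}, applied along a sequence $s\uparrow s_F$.

For the upper bound, let $\mu$ be a probability measure on $K_z$ with lift $m$,
and let $0<s<\min\{1,\dim_F\mu\}$. By \eqref{eq:cyl}, any two points
$x,y\in\Pi_z([w])$ satisfy $|\zeta\cdot(x-y)|\leq2R|A_w^\tr\zeta|$. Restricting
$m\otimes m$ to $\bigcup_{w\in I^n}[w]\times[w]$ and using \eqref{eq:proj}, we
get
$$
 \sum_{w\in I^n}m_w^2|A_w^\tr\zeta|^{-s}
 \leq(2R)^s\iint|\zeta\cdot(x-y)|^{-s}\,\mu(dx)\mu(dy)\lesssim1.
$$
Lemma~\ref{lem:pressure}(ii) gives $s\leq s_F$. \qed

\section{The plane}\label{sec:plane}

In this section $d=2$, the translations are given by \eqref{eq:model}, and
$\sum_i|\det A_i|<1$. Fix $\theta\in(0,1)$ such that
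\begin{equation}\label{eq:theta}
 \sum_i|\det A_i|^{1-\theta}<1.
\end{equation}

\subsection{A sparseness estimate}

\begin{lem}[Uniform sparseness]\label{lem:sparse}
Let $C\geq1$ and $1\leq L_n\leq C^n$. For each $n\geq1$ and $w\in I^n$, let
$f_w$ be a deterministic $C^n$-Lipschitz function, supported in $B(0,C)$, such
that
$$
 0\leq f_w\leq\frac C{L_n},\qquad\int f_w\leq C|\det A_w|.
$$
Then, almost surely, for all sufficiently large $n$,
$$
 \sup_{x\in\R^2}\sum_{w\in I^n}f_w(x-x_w)\lesssim nL_n^{-\theta}.
$$
\end{lem}

\begin{proof}
Fix $n$ and $x$, and denote the sum by $G(x)$. Expand $G(x)^k$ as a sum over
$w^1,\dots,w^k\in I^n$. Write $w^k=uv$, where $u$ is the longest prefix that
$w^k$ shares with one of $w^1,\dots,w^{k-1}$. If $k=1$, take $u$ to be empty.

Suppose that $v$ is nonempty, with first letter $v_1$. The variable $Y_{uv_1}$
does not occur in $x_{w^1},\dots,x_{w^{k-1}}$. It occurs in $x_{w^k}$ through
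the term $A_uY_{uv_1}$, whose density is $O(1/|\det A_u|)$. Integrating this
variable first, we obtain
$$
 \E\prod_{i\leq k}f_{w^i}(x-x_{w^i})
 \lesssim\min\{L_n^{-1},|\det A_v|\}\ \E\prod_{i<k}f_{w^i}(x-x_{w^i}),
$$
with a constant independent of $k$. This also holds when $v$ is empty, by the
uniform bound on $f_{w^k}$.

Given $w^1,\dots,w^{k-1}$ and $v$, there are at most $k$ choices for $u$. By
\eqref{eq:theta}, the sum over all finite words $v$ satisfies
$$
 \sum_v\min\{L_n^{-1},|\det A_v|\}
 \leq L_n^{-\theta}\sum_v|\det A_v|^{1-\theta}\lesssim L_n^{-\theta}.
$$
Thus $\E G(x)^k\leq C_1kL_n^{-\theta}\,\E G(x)^{k-1}$ for a constant $C_1$,
and $\E G(x)^k\leq k!\,(C_1L_n^{-\theta})^k$. Summing the exponential series
and applying Markov's inequality gives, for every $M>0$,
$$
 \PP\big(G(x)>2C_1MnL_n^{-\theta}\big)\leq2e^{-Mn}.
$$
The function $G$ is supported in $B(0,C+R)$ and is $(CN)^n$-Lipschitz. Its
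supremum is therefore within $L_n^{-1}$ of its maximum over a deterministic set
of $e^{O(n)}$ points. Take $M$ large and apply Borel--Cantelli.
\end{proof}

Choose $\chi\in C_c^\infty(B(0,2R))$ with $0\leq\chi\leq1$ and $\chi=1$ on
$B(0,R)$. Choose a smooth probability density $\rho$ supported in the unit
disc, and write $\rho_h(x)=h^{-2}\rho(x/h)$. From now on, $L_n=n^{2/\theta}$.
For $w\in I^n$ of type $(r_1,r_2)$, put
$$
 \chi_w(x)=\chi\big(A_w^{-1}(x-x_w)\big),
 \qquad g_w=\chi_w*\rho_{L_nr_2}.
$$
Both functions have integral $O(|\det A_w|)$ and Lipschitz constant
$O(a^{-n})$. Their supports are uniformly bounded, since $L_nb^n$ is bounded.
The support of $\chi_w$ lies in a strip of width $O(r_2)$. It therefore meets a
disc of radius $h$ in area $O(r_2h)$, and hence $g_w\lesssim1/L_n$.

We apply Lemma~\ref{lem:sparse} to the functions $g_w(\,\cdot+x_w)$. We also
apply it, with $1$ in place of $L_n$, to $x\mapsto\chi(A_w^{-1}x/2)$. It
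follows that, almost surely, for all large $n$,
\begin{equation}\label{eq:event}
 \sum_{w\in I^n}g_w\lesssim\frac1n
 \qquad\text{and}\qquad
 \sum_{w\in I^n}\one_{\operatorname{supp}\chi_w}\lesssim n
 \qquad\text{on }\R^2.
\end{equation}
This event does not involve any measure on $K$. The rest of the argument is
deterministic.

\subsection{Cylinders of one shape}
Identify directions with $\R/\pi\mathbb Z$. For each type $(r_1,r_2)$, divide
this circle into $r_1/r_2$ equal half-open arcs. The \emph{shape} of a word $w$
consists of its type and the arc containing the major axis of the ellipse
$A_wB(0,1)$. If the ellipse is a disc, there is only one arc. For a shape $E$,
let $O_E$ be a rotation taking the first coordinate axis to the midpoint of its
arc, and put $S_E=O_E\operatorname{diag}(r_1,r_2)$. If $w$ has shape $E$, then
\begin{equation}\label{eq:shape}
 \|S_E^{-1}A_w\|\lesssim1,\qquad\|A_w^{-1}S_E\|\lesssim1.
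\end{equation}
Indeed, up to an orthogonal factor on the right, $S_E^{-1}A_w$ equals
$\operatorname{diag}(r_1,r_2)^{-1}O\operatorname{diag}(\alpha_1,\alpha_2)$,
where $O$ is a rotation by at most $\pi r_2/r_1$. This matrix has bounded
entries and determinant at least one.

Fix a probability measure $\mu$ on $K$ and a lift $m$. We call a word $w$
\emph{good} if $\int g_w\,d\mu\leq m_w/2$. On the event \eqref{eq:event},
\begin{equation}\label{eq:bad}
 \sum_{w\in I^n\text{ not good}}m_w
 \leq2\int\sum_{w\in I^n}g_w\,d\mu\lesssim\frac1n.
\end{equation}

\begin{lem}[One shape]\label{lem:oneshape}
Assume that \eqref{eq:event} holds at level $n$, and that
$|\widehat\mu(\xi)|\lesssim|\xi|^{-s/2}$ with $0<s\leq2$. Let $\cW$ be the set
of good words in $I^n$ having a given shape $E$, of type $(r_1,r_2)$. Then
$$
 \sum_{w\in\cW}m_w^2\lesssim nL_n^2\,r_2^s.
$$
\end{lem}

\begin{proof}
Denote the sum by $Q$, and put $F=\sum_{w\in\cW}m_w\chi_w$ and $h=L_nr_2$. By
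\eqref{eq:cyl}, $\int\chi_w\,d\mu\geq m_w$. Since the words are good,
$$
 \frac Q2\leq\int(F-F*\rho_h)\,d\mu
 \lesssim\int|\widehat F(\xi)|\,|1-\widehat\rho(h\xi)|\,
 |\widehat\mu(\xi)|\,d\xi.
$$
Because $s\leq2$, we have
$|1-\widehat\rho(h\xi)|\lesssim\min\{1,h|\xi|\}\leq(h|\xi|)^{s/2}$. Therefore
$Q\lesssim h^{s/2}\|\widehat F\|_1$.

The norm $\|\widehat F\|_1$ is unchanged when $F$ is composed with an
invertible linear map. In the plane it is controlled by the Sobolev $H^2$ norm,
by Cauchy--Schwarz. By \eqref{eq:shape}, each $\chi_w\circ S_E$ has $H^2$ norm
$O(1)$. By \eqref{eq:event}, the supports of these functions have overlap
$O(n)$. Hence
$$
 \|\widehat F\|_1^2\lesssim\|F\circ S_E\|_{H^2}^2\lesssim nQ.
$$
It follows that $Q\lesssim nh^s\leq nL_n^2r_2^s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}
If $\sigma$ is uniform on the circle, then
$\int|A^\tr\zeta|^{-2}d\sigma=1/|\det A|$. Thus
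$P(2)\leq\log\sum_i|\det A_i|<0$ and $s_F<2$. Theorem~\ref{thm:anyd} gives
$\dim_FK\geq s_F$ almost surely. It also gives the reverse inequality whenever
$\dim_FK\leq1$.

Work on the event that \eqref{eq:event} holds for all large $n$. Let $\mu$ be
any probability measure on $K$, and suppose that $1\leq s<\dim_F\mu$. It
remains to show that $s\leq s_F$.

Fix $\zeta$ and a type $(r_1,r_2)$ occurring in $I^n$. For a shape $E$ of this
type, let $e_E$ be the first column of $O_E$. Then
$$
 |S_E^\tr\zeta|\geq\max\{r_2,\ r_1|e_E\cdot\zeta|\}.
$$
The directions $e_E$ are equally spaced, with gap $\pi r_2/r_1$. If we order
them by their distance from $\zeta^\perp$, the $j$th shape satisfies
$|S_E^\tr\zeta|\gtrsim jr_2$. By \eqref{eq:shape}, the same bound holds for
$|A_w^\tr\zeta|$ when $w$ has that shape. Lemma~\ref{lem:oneshape} now shows
that the good words of this type satisfy
$$
 \sum m_w^2|A_w^\tr\zeta|^{-s}
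 \lesssim nL_n^2\sum_{j=1}^{r_1/r_2}j^{-s}\lesssim n^2L_n^2.
$$
The last step uses $s\geq1$ and $\log(r_1/r_2)\lesssim n$.

Let $p_w=m_w$ for good $w\in I^n$, and $p_w=0$ otherwise. Summing over the
types gives $\cE_s(p)\lesssim n^4L_n^2$, which is polynomially bounded. By
\eqref{eq:bad}, $p$ has mass at least $1/2$ for large $n$.
Lemma~\ref{lem:pressure}(ii) gives $s\leq s_F$. \qed

\begin{proof}[Proof of Corollary \ref{cor:carpets}]
We always have $|A_w^\tr\zeta|\geq\alpha_2(A_w)$. For a diagonal matrix,
equality holds at one of the two coordinate vectors. Hence
$$
 \frac12\sum_wp_w^2\alpha_2(A_w)^{-s}\leq\cE_s(p)
 \leq\sum_wp_w^2\alpha_2(A_w)^{-s}.
$$
By \eqref{eq:cs} and Lemma~\ref{lem:pressure},
$Z_n(s)\asymp\sum_{w\in I^n}\alpha_2(A_w)^s$. The series in the statement
therefore diverges for $s<s_F$ and converges for $s>s_F$.
\end{proof}

\section{Free linear parts}\label{sec:free}

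In this section $d=2$, and there is no assumption on the determinants.

\subsection{The upper bound}\label{sec:freeupper}
Let $z$ be any bounded family. Let $\mu$ be a probability measure on $K_z$ with
lift $m$, and let $0<s<\dim_F\mu$. For $w\in I^n$, write
$\alpha_j=\alpha_j(A_w)$, and let $\mu_w$ be the image under $\Pi_z$ of the
restriction of $m$ to $[w]$.

By \eqref{eq:cyl}, the support of $\mu_w$ has diameter $O(\alpha_1)$, so
$I_s(\mu_w)\gtrsim m_w^2\alpha_1^{-s}$. This support can also be partitioned
into $O(\alpha_1/\alpha_2)$ sets of diameter $O(\alpha_2)$. Cauchy--Schwarz
then gives $I_s(\mu_w)\gtrsim m_w^2(\alpha_2/\alpha_1)\alpha_2^{-s}$. Thus
$$
 \sum_{w\in I^n}\frac{m_w^2}{\varphi^s(A_w)}
 \lesssim\sum_{w\in I^n}I_s(\mu_w)\leq I_s(\mu)<\infty.
$$
Finally, the support lies in a strip of width $O(\alpha_2)$, so
$m_w\lesssim\alpha_2^{s/2}$ by \eqref{eq:strip}. Since $\sum_wm_w=1$, we
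conclude that $\sum_{w\in I^n}m_w^2/\psi^s(A_w)\lesssim1$. By \eqref{eq:cs},
$\sum_{w\in I^n}\psi^s(A_w)\gtrsim1$ for every $n$. Hence $s\leq s_*$, and
$\dim_FK_z\leq s_*$.

\subsection{A subsystem with an invariant cone}
We use the following result. A group of matrices is \emph{totally irreducible}
if it preserves no nonempty finite set of lines.

\begin{thm}[Hochman and Solomyak \cite{HS}]\label{thm:HS}
Let $\mathcal A\subset\mathrm{SL}_2(\R)$ be a set of $H$ matrices generating an
unbounded, totally irreducible group. Assume that, for some $c>0$ and every
$k$, the products of any two distinct $k$-tuples from $\mathcal A$ are at
distance at least $c^k$. Let $\lambda$ be the Lyapunov exponent of the uniform
random walk on $\mathcal A$. Then its unique stationary measure on the
projective line has local dimension $\min\{1,\log H/(2\lambda)\}$ almost
everywhere.
\end{thm}

The next lemma is a standard construction. We include it because we need its
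constants to be independent of the length of the words.

\begin{lem}[Invariant cone]\label{lem:cone}
Assume that the $A_i$ have no common invariant line. There is $C_0\geq1$ with
the following property. Let $\cW\subset I^n$ be a nonempty set of words of one
type $(r_1,r_2)$, with $r_1/r_2\geq C_0$. Then there are $\cW'\subset\cW$ with
$\#\cW'\geq\#\cW/C_0$, a word $y$ of length at most $C_0$, and a closed arc $J$
of the projective line, such that for every $w\in\cW'$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $B_w=A_wA_y$ maps $J$ into itself, with Lipschitz constant at most $1/2$;
\item $|B_wv|\geq r_1|v|/C_0$ whenever the direction of $v$ lies in $J$.
\end{enumerate}
\end{lem}

\begin{proof}
For each unit vector $e$, the vectors $A_ye$ span the plane as $y$ ranges over
all words. By compactness, there are $\delta\in(0,1)$ and a finite set of words
such that any unit vectors $e,e'$ satisfy $|e'\cdot A_ye|\geq\delta$ for some
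$y$ in this set.

The singular value decomposition gives unit vectors $e_w,e_w'$ such that
$$
 A_wv=\alpha_1(A_w)(e_w'\cdot v)\,e_w+v',
 \qquad v'\perp e_w,\quad|v'|\leq\alpha_2(A_w)|v|.
$$
By pigeonholing, there are $e,e'$ and a set $\cW'$, containing a proportion of
$\cW$ bounded below in terms of $\delta$, on which $e_w$ and $e_w'$ are within
angle $\delta/6$ of $e$ and $e'$ respectively. Choose $y$ for this pair. Let
$J$ consist of the lines within angle $\delta/3$ of $e$.

If $v$ is a unit vector with direction in $J$, then
$|e_w'\cdot A_yv|\geq\delta/2$. Thus $|B_wv|\geq\delta\alpha_1(A_w)/2$, and the
line through $B_wv$ makes an angle at most $4r_2/(\delta r_1)$ with $e_w$. The
derivative of the projective action at $v$ has modulus
$$
 \frac{|\det B_w|}{|B_wv|^2}\leq\frac{8r_2}{\delta^2r_1}.
$$
Both conclusions follow if $C_0$ is large enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}
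The upper bound was proved in Section~\ref{sec:freeupper}. Assume that $(A_i)$
is free and separated. A group preserving a nonempty finite set of lines is
virtually solvable, so no nonabelian free subgroup of $\mathrm{PGL}_2(\R)$
preserves such a set. In particular, Lemma~\ref{lem:cone} applies. By
Theorem~\ref{thm:anyd}, it suffices to show that $s\leq s_F$ whenever
$0<s<s_*$.

\smallskip
\noindent\emph{Choosing one type.}
Take $s'\in(s,s_*)$. Then $\sum_{w\in I^n}\psi^{s'}(A_w)\geq n^{-2}$ for
infinitely many $n$. On $I^n$ we have
$\psi^s\geq b^{-n(s'-s)/2}\psi^{s'}$, and there are $O(n^2)$ types. Hence, for
any $M\geq1$, there are $n$ and a set $\cW\subset I^n$ of words of one type
such that
\begin{equation}\label{eq:M}
 \#\cW\cdot\min\{r_1^s,\ r_1r_2^{s-1},\ r_2^{s/2}\}\geq M.
\end{equation}
We will take $M$ large. Implicit constants below do not depend on $M$, $n$ or
$\cW$.

If $r_1/r_2<C_0$, the uniform vector $p$ on $\cW$ satisfies
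$\cE_s(p)\leq(\#\cW\,r_2^s)^{-1}\leq C_0^2/M$. For large $M$,
Lemma~\ref{lem:pressure}(i) finishes the proof. Otherwise, take $\cW'$, $y$ and
$J$ from Lemma~\ref{lem:cone}. Put $H=\#\cW'$, so that $H\geq M/C_0\geq2$.

\smallskip
\noindent\emph{The distribution of directions.}
Let $w^1,w^2,\dots$ be independent and uniform on $\cW'$, and put
$T_k=B_{w^1}\cdots B_{w^k}$. The nested arcs $T_kJ$ shrink to a random
direction. Let $e$ be a unit vector in this direction, and let $\nu$ be the law
of the direction. Then $\nu$ is stationary for the uniform random walk on the
$B_w$. Since $T_k^{-1}e$ has direction in $J$, Lemma~\ref{lem:cone}(ii) gives
$$
 |T_k^\tr\zeta|\geq\frac{|\zeta\cdot e|}{|T_k^{-1}e|}
 \geq(r_1/C_0)^k|\zeta\cdot e|.
$$
Also $\alpha_2(B_w)\geq a^{C_0}r_2$. So there is a constant $C_2\geq1$,
depending only on the $A_i$, such that
\begin{equation}\label{eq:Tk}
 |T_k^\tr\zeta|\geq C_2^{-k}\max\{r_1^k|\zeta\cdot e|,\ r_2^k\}.
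\end{equation}
Moreover, $(r_1/C_0)^k\leq\|T_k\|\leq(2r_1)^k$ and $|\det B_w|\asymp r_1r_2$.
The Lyapunov exponent $\lambda$ of the normalized matrices $\overline B_w$
therefore satisfies $e^{2\lambda}\asymp r_1/r_2$.

We next check the hypotheses of Theorem~\ref{thm:HS}. The words $wy$ are
distinct and have the same length, so they inherit exponential separation. Two
distinct positive words of equal length do not commute in a free group. Hence
the $\overline B_w$ generate a nonabelian free subgroup of
$\mathrm{PGL}_2(\R)$, and the group they generate is totally irreducible. It is
unbounded because $T_k$ contracts $J$ by a factor of at least $2^k$.

By discarding at most half of $\cW$ at the outset, we may assume that the
determinants of the $B_w$ all have the same sign. If they are negative, we
apply Theorem~\ref{thm:HS} to products of two of the $\overline B_w$. The same
checks apply, $\nu$ is unchanged, and both $\log H$ and $\lambda$ are doubled.
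In either case, $\nu$ has local dimension
$\kappa=\min\{1,\log H/(2\lambda)\}>0$ almost everywhere, and
\begin{equation}\label{eq:kappa}
 (r_1/r_2)^\kappa\asymp e^{2\lambda\kappa}
 =\min\{e^{2\lambda},H\}\asymp\min\{r_1/r_2,H\}.
\end{equation}

\smallskip
\noindent\emph{The weights.}
By \eqref{eq:M} and \eqref{eq:kappa},
$$
 Hr_2^s\,(r_1/r_2)^{\min\{s,\kappa\}}
 \gtrsim\min\{Hr_1^s,\ Hr_1r_2^{s-1},\ H^2r_2^s\}\gtrsim M.
$$
We fix $M$ so large that the left-hand side exceeds $C_2^s$. We can then choose
$0<\beta<\min\{s,\kappa\}$ such that
\begin{equation}\label{eq:beta}
 Hr_1^\beta r_2^{s-\beta}\geq C_2^s.
\end{equation}
Take $\beta<\kappa'<\kappa$. By Egorov's theorem, there are a set $\Gamma$ of
directions with $\nu(\Gamma)\geq1/2$ and a constant $C_3$ such that
$\nu(\Gamma\cap V)\leq C_3|V|^{\kappa'}$ for every arc $V$. Decomposing
dyadically around $\zeta^\perp$ gives
$$
 C_4:=\sup_\zeta\int_\Gamma|\zeta\cdot e|^{-\beta}\,\nu(de)<\infty.
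$$
For a word $u$ of length $k(n+|y|)$, put
$$
 p_u=\PP\big(w^1y\,w^2y\cdots w^ky=u,\ e\in\Gamma\big).
$$
This vector has mass at least $1/2$, and $p_u\leq H^{-k}$. Taking a weighted
geometric mean of the two bounds in \eqref{eq:Tk}, and using \eqref{eq:beta},
we get
$$
 \sum_up_u^2|A_u^\tr\zeta|^{-s}
 \leq H^{-k}\,\E\big[\one_{\{e\in\Gamma\}}|T_k^\tr\zeta|^{-s}\big]
 \leq C_4\Big(\frac{C_2^s}{Hr_1^\beta r_2^{s-\beta}}\Big)^k\leq C_4
$$
for every $k$ and $\zeta$. Lemma~\ref{lem:pressure}(ii) gives $s\leq s_F$. \qed

\begin{proof}[Proof of Corollary \ref{cor:salem}]
In (i), the inequality $\alpha_1^2\leq\alpha_2$ passes to products, since
$\alpha_1$ is submultiplicative and $\alpha_2$ is supermultiplicative. Thus
$\varphi^s\leq\alpha_1^s\leq\alpha_2^{s/2}$ on every $A_w$, and $s_*=s_A$.
Theorem~\ref{thm:free} and \cite{JPS} give $\dim_FK=s_A=\dim_HK$ almost surely.

In (ii), applying $A_w$ to the vector $(1,1)$ shows that
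$\alpha_1(A_w)\geq2^{-n}$ for $w\in I^n$. Hence $s_A\geq1$, and $\dim_HK\geq1$
almost surely by \cite{JPS}. On the other hand,
$\alpha_2(A_w)=|\det A_w|/\alpha_1(A_w)\leq(2\varepsilon)^n$. The series
defining $s_*$ therefore converges as soon as $N(2\varepsilon)^{s/2}<1$. The
upper bound in Theorem~\ref{thm:free} completes the proof.
\end{proof}

\end{document}
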